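# Sharp integral criteria for bounded correctors in almost periodic homogenization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armstrong, Gloria and Kuusi proved that almost periodic elliptic operators have bounded correctors if a modulus of almost periodicity decays like $R^{-1-\delta}$ and two auxiliary conditions hold. We prove that integrability of the modulus suffices, with no auxiliary condition. We also show that the modulus may be measured in a large-scale $L^1$ sense, rather than in $L^\infty$ or in $L^p$ with $p>2$. In addition, we obtain the large-scale Lipschitz estimate under a Dini condition, and corrector growth bounds and convergence rates without loss of exponent. Both integral conditions are sharp for every prescribed modulus. For Penrose media the results give the rate $\varepsilon\log(1/\varepsilon)$.

## 1. Introduction

### Setting

Let $a$ be a measurable field of linear maps of $\mathbb R^{n\times d}$, defined on $\mathbb R^d$, with
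$$\xi\cdot a(x)\xi\ge|\xi|^2,\qquad |a(x)\xi|\le\Lambda|\xi|.$$
Write $L=-\nabla\cdot a\nabla$. A *corrector* in the direction $e\in\mathbb R^{n\times d}$ is a solution $\phi\in H^1_{\rm loc}$ of
$$\nabla\cdot a(e+\nabla\phi)=0\quad\text{in }\mathbb R^d.$$

Let $\underline L^p$ denote $L^p$ with normalized measure. For $R\ge1$ set
$$\|f\|_{S^p_R}=\sup_{x,\ t\ge R}\|f\|_{\underline L^p(B_t(x))},\qquad [f]_q(x)=\|f\|_{\underline L^q(B_1(x))},\qquad \|f\|_{S^{p,q}_R}=\big\|[f]_q\big\|_{S^p_R}.$$
Restricting the supremum to $t=R$ changes these norms only by a dimensional factor.

We recall Meyers' estimate, in the form used in [SZ, §3]. There is $\bar q(d,n,\Lambda)>2$ such that, if $Lv=g+\nabla\cdot f$ in $B_{2t}$ and $2\le q\le\bar q$, then
$$\|\nabla v\|_{\underline L^q(B_t)}\le C\big(\|\nabla v\|_{\underline L^2(B_{2t})}+t\|g\|_{\underline L^2(B_{2t})}+\|f\|_{\underline L^q(B_{2t})}\big).\tag{1.1}$$
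Given $k\ge1$, define $s=s_k>2k$ by $k/s=1/2-1/\bar q$.

Put $T_yf=f(\cdot+y)$ and $\Delta_{yz}=\frac12(T_y-T_z)$. For $S\subset[k]=\{1,\dots,k\}$ put $\Delta_S=\prod_{j\in S}\Delta_{y_jz_j}$. Given norms $X_1,\dots,X_k$, consider
$$\sup_{y_1}\inf_{|z_1|\le R}\cdots\sup_{y_k}\inf_{|z_k|\le R}\ \max_{\pi}\prod_{S\in\pi}\|\Delta_Sa\|_{X_{|S|}},$$
where $\pi$ runs over the partitions of $[k]$. We denote this quantity by

- $\rho_k(R)$ if $X_j=L^\infty$ (the modulus of [AGK]);
- $\nu_k(R)$ if $X_j=S^s_R$ (up to constants, the modulus $\rho_k(R,R)$ of [SZ]);
- $\mu_k(R)$ if $X_j=S^{k/j,s}_R$ (new).

In $\mu_k$ the reciprocals of the large-scale exponents $k/|S|$ add up to $1$, so $\mu_k$ is an $L^1$ quantity. All three moduli are nonincreasing, and $\mu_k\le\nu_k\le\rho_k\le\Lambda^{k-1}\rho_1\le\Lambda^k$. The gap can be a power of $R$. For a nontrivial compactly supported perturbation of a constant field, $\mu_1\lesssim R^{-d}$, whereas $\nu_k\gtrsim R^{-d/s_1}$ for every $k$.

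Finally, set
$$\rho_\sharp(R)=\inf_{k\ge1}C_0^k\,k!\,\rho_k(R),$$
with $C_0(d,n,\Lambda)\ge1$ fixed in Lemma 6. The modulus in the main theorem of [AGK] is $\rho_*(R)=\inf_{k\le R}C^kk!\,\rho_k(R/k)$, where $C$ is an unspecified large constant. We take $C\ge C_0$, so that $\rho_\sharp\le\rho_*$.

The partition into singletons gives
$$\rho_\sharp\ge\inf_k k!\,\rho_1^k\ge e^{-1/\rho_1},\qquad \nu_1\le C\mu_k^{1/s}.\tag{1.2}$$
The second inequality also uses $\|f\|_{S^{s_1}_R}^s\le C\|f\|^s_{S^{s,s}_R}\le C\|f\|_\infty^{s-k}\|f\|^k_{S^{k,s}_R}$.

### Previous results

Kozlov [K] constructed bounded correctors for smooth Diophantine quasiperiodic fields. Armstrong, Gloria and Kuusi [AGK] obtained them when $\rho_*\lesssim R^{-1-\delta}$, $a$ is Hölder continuous, and $\rho_1\lesssim(\log R)^{-\kappa}$ with $\kappa>5/2$. They conjectured that $\rho_*\lesssim R^{-1}$ is insufficient.

Shen and Zhuge [SZ] treated measurable coefficients. They obtained correctors in $S^2_1$ and the rate $O(\varepsilon)$ when $\nu_k\lesssim R^{-1-\delta}$ for some $k$. When the modulus decays like $R^{-\theta}$ with $\theta\le1$, both papers lose an arbitrarily small power in the growth bound $R^{1-\theta}$.

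The large-scale Lipschitz estimate is known when $\rho_1\lesssim(\log R)^{-\kappa}$ with $\kappa>5/2$ [ASh], and when $\nu_k\lesssim(\log R)^{-\kappa}$ with $\kappa>3$ [SZ]. See also [Z].

For quasiperiodic fields with a $C^\alpha$ lift and Diophantine exponent $\tau$, Niu, Wang, Xu and Zhuge [NWXZ] recently proved boundedness of correctors if $\alpha>\tau$ and a logarithmic bound if $\alpha=\tau$. They gave examples of unbounded correctors with $\alpha<\tau$. They also proved a Lipschitz estimate uniform in the frequencies, which our results do not contain. Qualitative homogenization of Penrose media is due to Braides, Riey and Solci [BRS].

### New results

Throughout, $|e|=1$ unless stated otherwise. Constants may depend on $d,n,\Lambda$ and on the orders $k$ of the moduli $\mu_k,\nu_k$ in use.

**Theorem 1 (bounded correctors).** *Let $m$ be $\rho_\sharp$ or one of the $\mu_k$, and assume*
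$$I=\int_1^\infty m(r)\,dr<\infty.$$
*Then there are a corrector $\phi$ and a flux corrector $\sigma$, skew-symmetric in its spatial indices, such that*
$$a(e+\nabla\phi)=\bar ae+\nabla\cdot\sigma,\qquad \|\phi\|_{S^2_1}+\|\nabla\phi\|_{S^2_1}+\|\sigma\|_{S^2_1}\le C(I).$$
*Here $\bar a$ is the constant homogenized tensor. Both $\phi$ and $\nabla\phi$ are Weyl almost periodic.*

*If $n=1$, then $\|\phi\|_\infty\le C(I)$. If $a$ is uniformly Hölder continuous, then $\phi\in W^{1,\infty}$ for every $n$, with a bound depending also on the Hölder data. In either case $\phi$ is uniformly almost periodic if $\rho_1\to0$, which is automatic when $m=\rho_\sharp$.*

This contains the corrector theorems of [AGK] and [SZ]. For the next result we assume that, for some $m_0\in\{\rho_\sharp,\nu_1,\nu_2,\dots\}$,
$$I_0=\int_1^\infty m_0(r)\frac{dr}r<\infty.\tag{D}$$
By (1.2), condition (D) holds whenever some $\mu_k$ decays like a power.

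**Theorem 2 (regularity, growth and rates).** *Assume (D). The following hold with constants depending also on $I_0$.*

*(a) If $Lu=0$ in $B_R(x)$ and $1\le t\le R$, then*
$$\|\nabla u\|_{\underline L^2(B_t(x))}\le C\|\nabla u\|_{\underline L^2(B_R(x))}.\tag{1.3}$$

*(b) Let $m$ be any of $\rho_\sharp,\mu_1,\mu_2,\dots$ for which*
$$\Gamma(R)=1+\int_1^\infty m(r)\min(1,R/r)\,dr$$
*is finite. There is a corrector with $\|\nabla\phi\|_{S^2_1}\le C$ and $\|T_y\phi-\phi\|_{S^2_1}\le C\Gamma(R)$ for all $R\ge1$ and $|y|\le R$.*

*(c) For $0<\varepsilon\le1$,*
$$\big\|(1-\nabla\cdot a(\cdot/\varepsilon)\nabla)^{-1}-(1-\nabla\cdot\bar a\nabla)^{-1}\big\|_{L^2(\mathbb R^d)\to L^2(\mathbb R^d)}\le C\varepsilon\,\Gamma(1/\varepsilon).$$

If $m\lesssim R^{-\theta}$, then $\Gamma\lesssim R^{1-\theta}$ for $0<\theta<1$, and $\Gamma\lesssim\log(2R)$ for $\theta=1$.

**Theorem 3 (sharpness).** *Let $n=1$, and let $\omega:[1,\infty)\to(0,1]$ be nonincreasing with limit $0$.*

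*(a) If $\int_1^\infty\omega(r)\,dr=\infty$, there is a uniformly almost periodic field, with all derivatives bounded and $\rho_1\le\omega$, that has no corrector in $S^2_1$ in the direction $e_1$.*

*(b) If $\int_1^\infty\omega(r)\,dr/r=\infty$ and $d\ge2$, there is a continuous, symmetric, uniformly almost periodic field with $\rho_1\le\omega$ for which $Lu=0$ has a nonconstant entire solution $u(x)=o(|x|)$. In particular, (1.3) fails.*

Since $\rho_*\le C\rho_1$, part (a) with $\omega(R)=1/R$ confirms the conjecture of [AGK]. Section 8 gives the definitions and proofs for the following applications.

**Corollary 4.** *(a) For a cut-and-project medium with Diophantine exponent $\tau$, we have $\mu_1\lesssim R^{-1/\tau}$. Hence Theorem 1 applies if $\tau<1$. Penrose and Ammann–Beenker media have correctors of at most logarithmic growth, and the error in Theorem 2(c) is $O(\varepsilon\log(2/\varepsilon))$.*

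*(b) Theorem 1 applies to every quasiperiodic field with Diophantine exponent $\tau$ whose lift lies in the endpoint Besov space $B^\tau_{\infty,1}$.*

The difference calculus below comes from [AGK], and its combination with Meyers' estimate comes from [SZ]. There are three main new ingredients: an ergodic inequality without remainder (Lemma 5), a contraction between consecutive scales (Lemma 7), and an estimate that reaches $L^1$ (Lemma 11 and Proposition 12).

## 2. Spatial averages of approximate correctors

Our hypotheses are invariant under translating $a$ and under replacing $a$ by its adjoint $a^*$. We use this without comment.

For $R\ge1$ put $D_Ru=(\nabla u,R^{-1}u)$. For $F=(f,g)\in S^2_1$, the equation
$$R^{-2}u+Lu=\nabla\cdot f+R^{-1}g\tag{2.1}$$
has a unique solution with $D_Ru\in S^2_1$, and
$$\|D_Ru\|_{S^2_R}\le C\|F\|_{S^2_R}\tag{2.2}$$
by [SZ, Lemma 3.1]. When $g=0$, estimate (1.1) then gives
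$$\|\nabla u\|_{S^q_R}\le C\|f\|_{S^q_R}\qquad(2\le q\le\bar q).\tag{2.3}$$
Let $\phi_R=\phi_R^e$ be the solution with $F=(ae,0)$. It is linear in $e$. Put
$$E_R=e+\nabla\phi_R,\qquad J_R=aE_R,\qquad V_R=(R^{-1}\phi_R,J_R),$$
so that $R^{-2}\phi_R=\nabla\cdot J_R$.

Fix a radial Schwartz function $\eta\ge0$ with $\int\eta=1$ whose Fourier transform is positive for $|\xi|<1/2$ and zero elsewhere. For instance, take $\hat\eta$ proportional to the convolution square of a radial bump function. Write $\eta_r=r^{-d}\eta(\cdot/r)$, and use the same notation for other kernels.

**Lemma 5.** *For real-valued $f\in S^1_1$, $r\ge1$ and $k\ge1$,*
$$\operatorname{osc}(\eta_r*f)\le8^k\sup_{y_1}\inf_{|z_1|\le r}\cdots\sup_{y_k}\inf_{|z_k|\le r}\|\eta_r*\Delta_{[k]}f\|_\infty .$$

*Proof.* The function $h=\eta_r*f$ is bounded and has spectrum in $\{|\xi|\le1/(2r)\}$. Bernstein's inequality, applied to $h$ minus a constant, gives $r\|\nabla h\|_\infty\le\frac14\operatorname{osc}h$. So for $|z|\le r$,
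$$|h(y)-h(0)|\le2\|\Delta_{yz}h\|_\infty+\tfrac14\operatorname{osc}h.$$
It follows that $\operatorname{osc}h\le8\sup_y\inf_{|z|\le r}\|\Delta_{yz}h\|_\infty$.

Since $h$ is bounded, telescoping along multiples of $y-z$ shows that $\inf\Delta_{yz}h\le0\le\sup\Delta_{yz}h$. Thus $\|\Delta_{yz}h\|_\infty\le\operatorname{osc}(\eta_r*\Delta_{yz}f)$, and we iterate. ∎

We say that a modulus $m$ *controls* $a$ if, componentwise and for all unit $e$,
$$\operatorname{osc}(\eta_r*V_R)\le C(R/r)^{d+1}m(r)\qquad(1\le r\le R).\tag{2.4}$$
The function $\eta_r*\phi_R$ is the divergence of a bounded field, so it has mean zero. Hence (2.4) implies
$$\|\eta_r*\phi_R\|_\infty\le CR\,(R/r)^{d+1}m(r).\tag{2.5}$$

**Lemma 6.** *For a suitable $C_0(d,n,\Lambda)$, the modulus $\rho_\sharp$ controls $a$. So does every $\nu_k$.*

*Proof.* Put $y_S=\sum_{j\in S}y_j$ and $z_S=\sum_{j\in S}z_j$. For $S\ne\emptyset$ the product rule gives
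$$\Delta_SJ_R=(T_{z_S}a)\nabla\Delta_S\phi_R+f_S,\qquad f_S=\sum_{U\subsetneq S}(T_{z_U}\Delta_{S\setminus U}a)(T_{y_{S\setminus U}}\Delta_UE_R).\tag{2.6}$$
Thus $\Delta_S\phi_R$ solves (2.1) with coefficients $T_{z_S}a$ and data $(f_S,0)$.

Let $G(S)$ be the maximum of $\prod_{S'\in\pi}\|\Delta_{S'}a\|_{X_{|S'|}}$ over partitions $\pi$ of $S$, with $G(\emptyset)=1$. Then
$$\|\Delta_{S\setminus U}a\|_{X_{|S\setminus U|}}\,G(U)\le G(S)\qquad(U\subsetneq S).\tag{2.7}$$

First take $X_j=L^\infty$. By (2.2) there is $K(d,n,\Lambda)\ge1$ such that $N_S=\|\Delta_SE_R\|_{S^2_R}+\|\Delta_SV_R\|_{S^2_R}$ satisfies $N_\emptyset\le K$ and $N_S\le K\|f_S\|_{S^2_R}$. Induction on $j=|S|$ gives $N_S\le K(2K)^jj!\,G(S)$, because
$$\sum_{i<j}\binom jiK(2K)^ii!\le K(2K)^{j-1}j!\sum_{l\ge1}\frac1{l!}\le(2K)^jj!.$$
Also $\|\eta_r*h\|_\infty\le C(R/r)^d\|h\|_{S^2_R}$. Lemma 5 now gives (2.4) with $m=(16K)^kk!\,\rho_k$ and with $C$ independent of $k$. Set $C_0=16K$ and take the infimum over $k$.

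Next take $X_j=S^s_R$. Define $q_j$ by $1/q_j=1/\bar q+j/s$, so that $q_0=\bar q$ and $q_k=2$. By (2.3), $\|E_R\|_{S^{q_0}_R}\le C$. Induction using Hölder's inequality, (2.3) and (2.7) bounds $f_S$ and $\Delta_SE_R$ by $CG(S)$ in $S_R^{q_{|S|}}$. Therefore $\|\Delta_{[k]}V_R\|_{S^2_R}\le CG([k])$. Norms at scale $R$ are at most those at scale $r$, so Lemma 5 concludes the proof. ∎

## 3. A contraction between scales

From now on, sums over scales run over the dyadic numbers $1,2,4,\dots$. For dyadic $R\ge2$ put $\psi_R=\phi_R-\phi_{R/2}$.

We use two choices of norm: $\|\cdot\|_{(R)}=\|\cdot\|_{S^2_R}$ for all $R$, or $\|\cdot\|_{(R)}=\|\cdot\|_{S^2_1}$ for all $R$. We need the estimates
$$\|D_R\phi_R\|_{(R)}\le C,\qquad \|D_Ru\|_{(R)}\le C\|g\|_{(R)}\ \text{ in (2.1) when }f=0.\tag{3.1}$$
For the first choice they follow from (2.2). For the second they are proved in Section 5.

**Lemma 7.** *Let $m$ be one of our moduli. Suppose that $m$ controls $a$ and that (3.1) holds. Then, with $\beta=\log_2(4/3)$,*
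$$\|\psi_R\|_{(R)}+R\|\nabla\psi_R\|_{(R)}\le Cb_R,\qquad b_R:=R^{-\beta}+\sum_{r\le R}(r/R)^\beta\,r\,m(r).$$

*Proof.* For $R\ge4$, subtracting the equations of the approximate correctors gives
$$(R^{-2}+L)\psi_R=3R^{-2}\phi_{R/2},\qquad(16R^{-2}+L)\psi_{R/2}=12R^{-2}\phi_{R/2}.$$
As in Richardson extrapolation, we eliminate $\phi_{R/2}$. The function $v=\psi_R-\frac14\psi_{R/2}$ solves
$$(R^{-2}+L)v=\tfrac{15}4R^{-2}\psi_{R/2}.$$
Write $x_R=\|\psi_R\|_{(R)}$. Since $\|\cdot\|_{(R)}\le\|\cdot\|_{(R/2)}$, estimate (3.1) gives $R\|\nabla v\|_{(R)}\le Cx_{R/2}$.

Let $N\ge4$ be dyadic, let $R>N$, and put $r=R/N$. Decompose
$$\psi_R=\eta_r*\psi_R+\tfrac14(\psi_{R/2}-\eta_r*\psi_{R/2})+(v-\eta_r*v).$$
By (2.5), the first term has norm at most $C_N\,r\,m(r)$. The norms are translation invariant and $\eta$ is a probability density. So the second term has norm at most $\frac12x_{R/2}$, and the third at most
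$$Cr\|\nabla v\|_{(R)}\le CN^{-1}x_{R/2}.$$
Fix $N$ so that $C/N\le1/4$. Then
$$x_R\le\tfrac34x_{R/2}+C\,(R/N)\,m(R/N).$$
For $R\le N$ we have $x_R\le C$ by (3.1). Iteration gives $x_R\le Cb_R$.

Finally, $x'_R=R\|\nabla\psi_R\|_{(R)}$ satisfies $x_2'\le C$ and $x'_R\le\frac12x'_{R/2}+Cx_{R/2}$. Since $b_{R/2}\le\frac43b_R$, induction gives $x'_R\le Cb_R$. ∎

Summing geometric series, and using that $m$ is bounded and nonincreasing, we get
$$\sum_{t\le R}b_t\le C\Big(1+\int_1^Rm\Big),\qquad\sum_tb_t\min(1,R/t)\le C\Gamma(R),\tag{3.2}$$
where $\Gamma$ is defined from $m$ as in Theorem 2.

## 4. Proof of Theorem 2(a)

Put $\delta_R=\max_{|e|=1}R^{-1}\|\phi^e_R\|_{S^2_R}$. Lemmas 6 and 7, with $m=m_0$ and the norms $S^2_R$, give $\delta_R\le CR^{-1}\sum_{t\le R}b_t$ for dyadic $R$. By (3.2),
$$\sum_R\delta_R\le C(1+I_0),\qquad\delta_R\le\frac CR\Big(1+\int_1^Rm_0\Big).\tag{4.1}$$
Moreover $m_0(r)\le I_0/\log r$. Thus $m_0(R)$ and $\delta_R$ tend to zero uniformly over the fields under consideration.

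We now use the compactness and iteration scheme of Avellaneda and Lin [AL], with a different approximate corrector at each scale. All balls are centred at $x$, and we write $|v|_r=r^{-1}\|v\|_{\underline L^2(B_r)}$.

**Lemma 8.** *There are $\theta\in\{\frac14,\frac18,\dots\}$ and $r_*\ge1$ with the following property. If $r\ge r_*$ is dyadic and $Lv=0$ in $B_r$, then some affine $\ell$ satisfies*
$$|v-\ell|_{\theta r}\le\tfrac14|v|_r,\qquad|\nabla\ell|\le C|v|_r.$$

*Proof.* Let $\Lambda'(d,n,\Lambda)$ bound $\|J_R\|_{S^2_R}$. Consider constant coefficient systems with ellipticity constants $1$ and $\Lambda'$. For these the assertion holds with $1/8$ in place of $1/4$, with $\ell$ the first-order Taylor polynomial, for suitable $\theta$ and $C$. Fix these constants.

Suppose the lemma fails for fields $a_j$ and radii $r_j\to\infty$. Rescale to the unit ball and normalize $|v_j|_1=1$. By Caccioppoli's inequality, a subsequence satisfies $v_j\to v$ weakly in $H^1_{\rm loc}(B_1)$ and strongly in $L^2_{\rm loc}(B_1)$, with $|v|_1\le1$. We may assume that the fluxes converge weakly to a divergence-free field $p$.

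Let $E_j^*,J_j^*$ be the rescalings of the fields $E_{r_j},J_{r_j}$ associated with $a_j^*$. By (4.1) for the adjoint, $E_j^*\rightharpoonup e$ and $\nabla\cdot J_j^*\to0$ in $L^2_{\rm loc}$. Along a subsequence, $J_j^*\rightharpoonup J^*$. By (2.4), $\eta_t*J^*$ is constant for each $t\in(0,1]$. Hence $J^*=\hat a^*e$ for a constant tensor $\hat a$ with $|\hat a|\le\Lambda'$.

We follow Tartar's method. The div–curl lemma applied to $E_j^*\cdot J_j^*\ge|E_j^*|^2$ gives $e\cdot\hat ae\ge|e|^2$. Applied to $a_j\nabla v_j\cdot E_j^*=\nabla v_j\cdot J_j^*$, it gives $p=\hat a\nabla v$. The Taylor polynomial of $v$ therefore satisfies the assertion for $v_j$ when $j$ is large, a contradiction. ∎

Let $Lu=0$ in $B_R$. Let $r_0$ be the largest dyadic number not exceeding $R$, and put $r_j=\theta^jr_0$. We construct affine functions $\ell_j$ with gradients $\xi_j$, starting with $\ell_0$ equal to the mean of $u$ on $B_{r_0}$. Put
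$$u_j=u-\ell_j-\phi_{r_j}^{\xi_j},\qquad A_j=|u_j|_{r_j}.$$
Then $Lu_j=r_j^{-2}\phi^{\xi_j}_{r_j}$.

Suppose $r_{j+1}\ge r_*$. Let $v$ solve $Lv=0$ in $B_{r_j}$ with the boundary values of $u_j$. The energy estimate gives $|u_j-v|_{r_j}\le C\delta_{r_j}|\xi_j|$. Take $\ell$ from Lemma 8 and set $\ell_{j+1}=\ell_j+\ell$. Since
$$u_{j+1}=(v-\ell)+(u_j-v)+\phi_{r_j}^{\xi_j}-\phi_{r_{j+1}}^{\xi_{j+1}},$$
we obtain, with $C_1\ge1$,
$$|\xi_{j+1}-\xi_j|\le C_1(A_j+\delta_{r_j}|\xi_j|),\qquad A_{j+1}\le\tfrac14A_j+C\delta_{r_j}|\xi_j|+\delta_{r_{j+1}}|\xi_{j+1}|.$$

Enlarge $r_*$ so that $C_1\delta_r\le1/4$ for dyadic $r\ge r_*$. Then $Z_j=|\xi_j|+2C_1A_j$ satisfies
$$Z_{j+1}\le\big(1+C\delta_{r_j}+C\delta_{r_{j+1}}\big)Z_j.$$
By (4.1) and Poincaré's inequality, $Z_j\le CZ_0\le C\|\nabla u\|_{\underline L^2(B_R)}$. As $|u-\ell_j(x)|_{r_j}\le CZ_j$, Caccioppoli's inequality proves (1.3) for $t=r_j/2$. Every $t\in[1,R]$ lies below, and within a bounded factor of, one of these radii or $R$. This proves (1.3) in general. ∎

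## 5. The $L^1$ modulus

In this section we assume (D), so (1.3) holds for $a$ and $a^*$.

**Lemma 9.** *Let $R,t\ge1$, and suppose $R^{-2}u-\nabla\cdot a(\nabla u+h)=R^{-1}g$ in $B_t=B_t(x)$. Assume that $t\le R$, or that $g$ and $h$ vanish. Then $[D_Ru]_2(x)\le CM$, where*
$$M=\|D_Ru\|_{\underline L^2(B_t)}+\sup_{1\le r\le t}\|g\|_{\underline L^2(B_r)}+\sup_{B_t}\big(|h|+R|\nabla h|\big).$$

*Proof.* First let $t\le cR$, with $c$ small. Consider the radii $t_j=2^{-j}t\ge1$, and put $N=\max_j\|\nabla u\|_{\underline L^2(B_{t_j})}$. Poincaré's inequality and telescoping give $\|u\|_{\underline L^2(B_{t_j})}\le CR(M+cN)$.

The function $\tilde u=u+h(x)(\cdot-x)$ satisfies
$$L\tilde u=R^{-1}g-R^{-2}u+\nabla\cdot a(h-h(x)).$$
Let $v_j$ solve $Lv_j=0$ in $B_{t_j}$ with the boundary values of $\tilde u$. Then
$$\|\nabla(\tilde u-v_j)\|_{\underline L^2(B_{t_j})}\le C(t_j/R)(M+cN).$$
In $B_{t_i}$ write $\tilde u=v_0+\sum_{j<i}(v_{j+1}-v_j)+(\tilde u-v_i)$. Apply (1.3) to $v_0$ and to each $v_{j+1}-v_j$. This gives $N\le CM+Cc^2N$. For small $c$ we conclude that $N\le CM$, and the claim follows.

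If $cR<t\le C'R$ for a fixed $C'$, shrink the ball to radius $cR$. If $cR<1$, then $t$ is bounded and the claim is trivial.

Finally, if $g$ and $h$ vanish, Caccioppoli's inequality gives
$$\int_{B_{t/2}}|D_Ru|^2\le C(R/t)^2\int_{B_t}|D_Ru|^2.$$
For $C'$ large and $t>C'R$, we can therefore halve $t$ without increasing $M$. ∎

Taking $t=R$ and using (2.2) proves (3.1) for the norm $S^2_1$. Estimate (1.1) on unit balls then gives
$$\|E_R\|_{S^{\infty,\bar q}_R}\le C.\tag{5.1}$$

**Lemma 10.** *Let $1<p<\infty$ and $2\le q\le\bar q$. The solution of (2.1) with $g=0$ satisfies $\|\nabla u\|_{S^{p,q}_R}\le C_p\|f\|_{S^{p,q}_R}$.*

*Proof.* *Step 1: a global estimate.* We show that, for general data $F\in L^2(\mathbb R^d)$,
$$\big\|[D_Ru]_2\big\|_{L^p(\mathbb R^d)}\le C_p\big\|[F]_2\big\|_{L^p(\mathbb R^d)}.\tag{5.2}$$
The argument is the good-$\lambda$ method of Caffarelli and Peral [CP]. On each unit lattice cube, let $U$ and $H$ equal the $L^2$ norms of $D_Ru$ and $F$ on that cube. Then (5.2) is equivalent to $\|U\|_p\le C\|H\|_p$. The case $p=2$ is the energy estimate. The case $p<2$ follows by duality from the case $p>2$ for $a^*$.

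Let $p>2$. Let $\mathcal M$ be the uncentred maximal operator over cubes, and put $\Omega_\lambda=\{\mathcal M(U^2)>\lambda\}$. Let $Q$ be a dyadic Whitney cube of $\Omega_\lambda$, of side $l$, that contains a point where $\mathcal M(H^2)\le\epsilon\lambda$, with $\epsilon\le1$. We claim that
$$|Q\cap\Omega_{K\lambda}|\le C\epsilon|Q|$$
for a large $K$ independent of $\epsilon$.

The cube $Q$ is within distance $Cl$ of $\Omega_\lambda^c$. So $U^2$ has mean at most $C\lambda$ on every cube of side at least $l$ that meets $Q$. Only cubes inside $3Q$ therefore matter. If $l\le1$, the same observation gives $U^2\le C\lambda$ on $3Q$, and the set in the claim is empty.

If $l>1$, write $u=u_1+u_2$, where $u_1$ has data $F1_{5Q}$, and define $U_1,U_2$ correspondingly. The energy estimate gives $\int U_1^2\le C\epsilon\lambda|Q|$. The function $u_2$ solves the homogeneous equation in $5Q$, so Lemma 9 gives $U_2^2\le C\lambda$ on $3Q$. The weak $(1,1)$ bound for $\mathcal M$ proves the claim.

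Summing over the Whitney cubes,
$$|\Omega_{K\lambda}|\le C\epsilon|\Omega_\lambda|+|\{\mathcal M(H^2)>\epsilon\lambda\}|.$$
Integrate against $\lambda^{p/2-1}d\lambda$ and take $\epsilon$ small. The absorbed term is finite because $U\in L^2\cap L^\infty$. This proves (5.2).

*Step 2: localization.* Let $F\in S^2_1$, fix $x$, and put
$$w(y)=(1+\kappa|y-x|/R)^{-d-1}.$$
Then $|\nabla w|\le C\kappa w/R$, and $w$ varies by a bounded factor on balls of radius $R$. The function $wu\in H^1(\mathbb R^d)$ solves (2.1) with data
$$\big(wf-a(u\otimes\nabla w),\ \ wg-R(a\nabla u+f)\nabla w\big).$$
These data are bounded by $Cw|F|+C\kappa w|D_Ru|$. For small $\kappa$, (5.2) and absorption give $\|w[D_Ru]_2\|_p\le C\|w[F]_2\|_p$. Taking the supremum over $x$ yields $\|D_Ru\|_{S^{p,2}_R}\le C\|F\|_{S^{p,2}_R}$. Finally, (1.1) on unit balls raises the local exponent from $2$ to $q$. ∎

At $p=1$ we estimate only spatial averages, which is all that we need.

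**Lemma 11.** *The solution of (2.1) with $g=0$ satisfies, for $1\le r\le R$,*
$$\big\|\eta_r*(R^{-1}u,\ a\nabla u+f)\big\|_\infty\le C(R/r)^{d+1}\|f\|_{S^{1,2}_R}.$$

*Proof.* Fix $x$, and let $w$ be the weight above, with $\kappa$ chosen for $p=2$. Let $(h_0,h)$ be a constant unit vector times $(r/R)\,\eta((x-\cdot)/r)$. Then $|h_0|+|h|+R|\nabla h|\le Cw^2$. Let $v\in H^1(\mathbb R^d)$ solve
$$R^{-2}v-\nabla\cdot a^*(\nabla v+h)=-R^{-1}h_0.$$
Apply the argument of Step 2 with $p=2$ and the weights $\min(w^{-1},N)$, and let $N\to\infty$. This gives
$$\int w^{-2}|D_Rv|^2\le C\int w^2\le CR^d.$$
Hence $\|D_Rv\|_{\underline L^2(B_R(y))}\le Cw(y)$ for all $y$. Lemma 9 improves this to $[D_Rv]_2\le Cw$.

Since $w$ is integrable and $D_Ru,f\in S^2_1$, we may test each of the two equations with the solution of the other. Subtracting the results gives
$$\int R^{-1}u\cdot h_0+(a\nabla u+f)\cdot h=\int f\cdot(\nabla v+h).$$
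The right side is bounded in absolute value by $C\int[f]_2\,w\le CR^d\|f\|_{S^{1,2}_R}$. Divide by $r^{d+1}/R$. ∎

**Proposition 12.** *Under (D), every $\mu_k$ controls $a$.*

*Proof.* Use the notation of Lemma 6 with $X_j=S^{k/j,s}_R$. Put $Y_j=S_R^{k/j,q_j}$, where $k/0=\infty$. By Hölder's inequality, multiplication maps $X_{j-i}\times Y_i$ into $Y_j$ for $0\le i<j\le k$. By (5.1), $\|E_R\|_{Y_0}\le C$.

Suppose $\|\Delta_UE_R\|_{Y_{|U|}}\le CG(U)$ for all $U\subsetneq S$. Then (2.6) and (2.7) give $\|f_S\|_{Y_{|S|}}\le CG(S)$. If $|S|<k$, Lemma 10 with $p=k/|S|$ gives the same bound for $\Delta_SE_R$. By induction,
$$\|f_{[k]}\|_{S^{1,2}_R}\le CG([k]).$$
Lemma 11 and (2.6) now give $\|\eta_r*\Delta_{[k]}V_R\|_\infty\le C(R/r)^{d+1}G([k])$. Bound the norms at scale $R$ by those at scale $r$, and apply Lemma 5. ∎

## 6. Proofs of Theorems 2(b), 2(c) and 1

**The corrector.** By Lemma 6 or Proposition 12, $m$ controls $a$. So Lemma 7 applies with the norm $S^2_1$. Put $\gamma_r=\sum_{t\ge r}b_t/t$. Then $m(r)\le\gamma_r$, $\gamma_r\to0$, and (3.2) gives
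$$\sum_{r\le R}r\gamma_r\le C\Gamma(R).\tag{6.1}$$
Along dyadic $R$, the fields $\nabla\phi_R$ converge in $S^2_1$ to a gradient $\nabla\phi$. By (3.1), $\|\nabla\phi\|_{S^2_1}\le C$ and $R^{-2}\phi_R\to0$, so $\phi$ is a corrector. Moreover,
$$\|\phi_R\|_{S^2_1}\le C\Gamma(R),\qquad\|\nabla\phi-\nabla\phi_R\|_{S^2_1}\le C\gamma_R\le C\Gamma(R)/R.\tag{6.2}$$
Writing $\phi=\phi_R+(\phi-\phi_R)$ proves Theorem 2(b) for dyadic $R$. The general case follows since $\Gamma$ is nondecreasing and $\Gamma(2R)\le2\Gamma(R)$.

**The flux.** Let $J=a(e+\nabla\phi)$. By (2.4) with $R=r$ and (6.2), $\operatorname{osc}(\eta_r*J)\le C\gamma_r$. Comparison with $\eta_r*\eta_t*J$ gives
$$\|\eta_r*J-\eta_t*J\|_\infty\le C(\gamma_r+\gamma_t).$$
Hence there is a constant $\bar ae$, the mean of $J$, such that $\tilde J=J-\bar ae$ satisfies $\|\eta_r*\tilde J\|_\infty\le C\gamma_r$. We have $J(\cdot/\varepsilon)\rightharpoonup\bar ae$ and $\nabla\phi(\cdot/\varepsilon)\rightharpoonup0$. The div–curl lemma therefore gives $e\cdot\bar ae\ge|e|^2$.

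Let $K$ be the decaying radial vector field with $\nabla\cdot K=\delta_0-\eta_2$, where $\delta_0$ is the Dirac mass. It is integrable. The function $(\hat\eta(2\xi)-\hat\eta(4\xi))/\hat\eta(\xi)$, extended by zero, is smooth, has compact support, and vanishes at $0$. So there is a Schwartz vector field $\Psi$ with $(\nabla\cdot\Psi)*\eta=\eta_2-\eta_4$. Put
$$K^R=K+\sum_{r\le R}r\,\Psi_r*\eta_r,\qquad(\sigma_R)_{ij}=K^R_j*\tilde J_i-K^R_i*\tilde J_j,$$
where $i,j$ are spatial indices. Then $\nabla\cdot K^R=\delta_0-\eta_{4R}$. Using $\nabla\cdot\tilde J=0$ and (6.1), we obtain
$$\nabla\cdot\sigma_R=\tilde J-\eta_{4R}*\tilde J,\qquad\|\sigma_R\|_{S^2_1}\le C+C\sum_{r\le R}r\gamma_r\le C\Gamma(R).\tag{6.3}$$

**Proof of Theorem 2(c).** Put $R=1/\varepsilon$ and $\Gamma=\Gamma(R)$. By scaling, we must show that $\|u-\bar u\|_2\le C\Gamma/R$ when $\|f\|_2=1$ and
$$(R^{-2}+L)u=R^{-2}f=(R^{-2}-\nabla\cdot\bar a\nabla)\bar u.$$
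By the Fourier transform, $\|\nabla^j\bar u\|_2\le CR^{-j}$ for $j\le2$.

Let $(e_i)$ be an orthonormal basis of $\mathbb R^{n\times d}$. Let $\phi_i,\sigma_i$ be the approximate corrector and flux corrector in direction $e_i$, at the largest dyadic scale not exceeding $R$. By (6.2) and (6.3),
$$a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot\sigma_i+\mathcal E_i,\qquad\|(\phi_i,\sigma_i,R\,\mathcal E_i)\|_{S^2_1}\le C\Gamma.$$
Let $\chi$ be a standard mollifier supported in $B_1$. Jensen's inequality gives $\|F\,(\chi*h)\|_2\le C\|F\|_{S^2_1}\|h\|_2$. Summing over repeated indices, put
$$v=\chi*\bar u,\qquad v_i=e_i\cdot\nabla v,\qquad \tilde u=v+v_i\phi_i.$$
Then $\|\tilde u-\bar u\|_2\le C\Gamma/R$. By skew-symmetry, $\nabla\cdot(v_i\nabla\cdot\sigma_i)=-\nabla\cdot(\sigma_i\nabla v_i)$. Therefore
$$(R^{-2}+L)(\tilde u-u)=R^{-2}(\tilde u-\bar u)+\nabla\cdot\big[\bar a\nabla(\bar u-v)+\sigma_i\nabla v_i-v_i\mathcal E_i-a(\phi_i\otimes\nabla v_i)\big].$$
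The bracket has $L^2$ norm at most $C\Gamma/R^2$. The energy estimate gives $\|\tilde u-u\|_2\le C\Gamma/R$, as required. ∎

**Proof of Theorem 1.** If $m=\rho_\sharp$, condition (D) is immediate. If $m=\mu_k$, then $\mu_k(R)\le I/(R-1)$, and (1.2) gives (D) with $m_0=\nu_1$. In both cases $I_0\le C(I)$ and $\Gamma\le1+I$.

By (3.2) and (6.1), the series $\sum_tb_t$ and $\sum_rr\gamma_r$ converge. Hence $\phi_R$, $\nabla\phi_R$ and $\sigma_R$ converge in $S^2_1$ along dyadic $R$. Their limits satisfy the asserted identity and bounds.

The De Giorgi–Nash estimate for $n=1$, and the Schauder estimate for Hölder coefficients, give the pointwise bounds. They also give uniform Hölder continuity of $\phi$.

By (1.2), $\nu_1\to0$, so $a$ is Weyl almost periodic [SZ, §2]. Then so are $\phi_R$ and $\nabla\phi_R$ [SZ, §3], and this property passes to $S^2_1$ limits. Finally, the proof of Lemma 6 with $k=1$ gives
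$$\|\Delta_{yz}\phi\|_{S^2_1}\le\|\phi-\phi_R\|_{S^2_1}+C_R\|\Delta_{yz}a\|_\infty.$$
A uniformly Hölder function that is small in $S^2_1$ is uniformly small. So in the two cases above, $\rho_1\to0$ implies that $\phi$ is uniformly almost periodic. When $m=\rho_\sharp$, (1.2) shows that $\rho_1\to0$. ∎

## 7. Proof of Theorem 3

In this section $\kappa>0$ is a small absolute constant.

### Part (a)

Put $c_j=\kappa(\omega(2^j)-\omega(2^{j+1}))$, and define $a=2\alpha(x_1)\,\mathrm{Id}$ by
$$\frac1{\alpha(t)}=1+\sum_{j\ge1}c_j\sin(2\pi2^{-j}t).$$
This field is uniformly almost periodic, and all its derivatives are bounded. If $2^l\le R<2^{l+1}$, then for any $y$ we can choose $|z|\le R$ with $y_1-z_1\in2^l\mathbb Z$. Thus
$$\rho_1(R)\le C\sum_{j>l}c_j=C\kappa\,\omega(2^{l+1})\le\omega(R).$$

Suppose a corrector $\phi\in S^2_1$ exists in direction $e_1$. By Caccioppoli's inequality, $\nabla\phi\in S^2_1$. Average its translates in $(x_2,\dots,x_d)$ over growing cubes and take a weak limit. This produces a corrector in $S^2_1$ that depends only on $x_1$.

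For this corrector, $\phi'=c/\alpha-1$ with $c$ constant. Since $1/\alpha$ has mean $1$, boundedness forces $c=1$. Hence
$$\phi(t)-\phi(0)=\sum_{j\ge1}\frac{2^jc_j}{2\pi}\big(1-\cos(2\pi2^{-j}t)\big).$$
The mean of this function over $[0,2^l]$ is at least $\sum_{j\le l}2^jc_j/(2\pi)$. This tends to infinity, because
$$2\sum_{j\ge1}2^jc_j\ge\sum_{l\ge1}2^l\sum_{j\ge l}c_j=\kappa\sum_{l\ge1}2^l\omega(2^l)=\infty.$$
This contradicts $\phi\in S^2_1$. ∎

### Part (b)

It suffices to treat $d=2$, since we can add an identity block in the other variables. We compose periodized versions of the classical radial stretching maps.

*The maps.* For $j\ge2$ put $c_j=\kappa(\omega(3^{j+1})-\omega(3^{j+2}))$. Choose a smooth $\chi_j:\mathbb R\to[0,1]$ supported in $[0,j]$ and equal to $1$ on $[1,j-1]$. Set
$$h_j(t)=t+c_j\int_t^\infty\chi_j.$$
Then $1-c_j\le h_j'\le1$ and $h_j(t)\ge t$, with equality for $t\ge j$.

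Let $Q_j$ be the centred square of side $3^{j+1}$, so that $B_{3^j}\subset Q_j\subset B_{3^{j+1}}$. On $Q_j$ define $\Phi_j(3^t\vartheta)=3^{h_j(t)}\vartheta$ for $|\vartheta|=1$, with $\Phi_j(0)=0$. Extend $\Phi_j-\mathrm{id}$ periodically. The map $\Phi_j$ is linear near $0$ and is the identity near $\partial Q_j$. It is therefore a smooth diffeomorphism preserving each period cell. The ratio of its singular values is at most $(1-c_j)^{-1}$.

*The coefficients.* Put $\Theta_1=\mathrm{id}$, $\Theta_l=\Phi_l\circ\Theta_{l-1}$, and
$$a_l=2\det(D\Theta_l)\,(D\Theta_l^{T}D\Theta_l)^{-1}.$$
The field $a_l$ is smooth, symmetric and $3^{l+1}\mathbb Z^2$-periodic. By the Piola identity, both components of $\Theta_l$ are $a_l$-harmonic. The chain rule gives
$$(1-c_l)a_{l-1}\le a_l\le(1-c_l)^{-1}a_{l-1}.$$
So $a_l$ converges uniformly to a field $a$ with $\mathrm{Id}\le a\le4\,\mathrm{Id}$, and $\|a-a_l\|_\infty\le C\kappa\,\omega(3^{l+2})$. Compare $a$ with $a_l$ when $3^{l+1}\le R\le3^{l+2}$, and with the constant field $a_1$ when $R\le9$. This gives $\rho_1\le\omega$.

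*The solution.* For $1\le i\le l$ define $\tau_{i,i}=i$, and $\tau_{i,l}=h_l(\tau_{i,l-1})$ when $l>i$. By induction, $\tau_{i,l}\in[1,l]$. For $i\ge2$ we have $0\le\tau_{i,i}-\tau_{i-1,i}\le1$. Since $h_j$ has slope $1-c_j$ on $[1,j-1]$,
$$\tau_{i,l}-\tau_{i-1,l}\le\prod_{j=i+1}^l(1-c_j).\tag{7.1}$$

The function $u_l=3^{-\tau_{1,l}}\,e_1\cdot\Theta_l$ satisfies $u_l(0)=0$ and $u_l(3e_1)=1$. Fix $N\ge2$. The square $Q_N$ is a union of period cells of each $\Phi_j$ with $j\le N$, so $\Theta_N(Q_N)=Q_N$. Consequently $\Theta_l(B_{3^N})\subset B_{3^{\tau_{N+1,l}}}$ for $l>N$. By (7.1),
$$\limsup_{l\to\infty}\ \log_3\sup_{B_{3^N}}|u_l|\le\sum_{i=2}^{N+1}\prod_{j>i}(1-c_j)\le N-\frac\kappa2\sum_{i=2}^{N+1}\omega(3^{i+2}).$$

By the De Giorgi–Nash and Caccioppoli estimates, a subsequence of $u_l$ converges locally uniformly and weakly in $H^1_{\rm loc}$ to a solution of $Lu=0$. It is nonconstant, since $u(0)=0$ and $u(3e_1)=1$. The last sum diverges as $N\to\infty$, so $u(x)=o(|x|)$. If (1.3) held, Caccioppoli's inequality would force $\nabla u=0$. ∎

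## 8. Proof of Corollary 4

We use Khinchin's flatness theorem (see [KL]). It provides a dimensional constant $w_0$ with the following property. If a convex body has width greater than $w_0$ with respect to every nonzero vector of the dual of a lattice, then every translate of the body meets that lattice.

### (a) Cut-and-project media

Let $\mathcal L\subset\mathbb R^d\times\mathbb R^N$ be a lattice. Given finitely many bounded polytopes $W_i\subset\mathbb R^N$ and vectors $t_i\in\mathbb R^{d+N}$, put
$$P_i=\{x:\ (x,x')\in\mathcal L+t_i\text{ for some }x'\in W_i\}.$$
We call $a$ a *cut-and-project medium* if, for some $r_0$, the value $a(x)$ is determined by the sets $(P_i-x)\cap B_{r_0}$. It has *Diophantine exponent* $\tau>0$ if
$$|\xi|\ge c(1+|\xi'|)^{-\tau}\qquad\text{for all }(\xi,\xi')\in\mathcal L^*\setminus\{0\}.$$
By Borel–Cantelli, almost every lattice admits every $\tau>N/d$. So $\tau<1$ is typical when $N<d$.

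Put $\epsilon=AR^{-1/\tau}$, with $R$ so large that $\epsilon\le1$. If $(\xi,\xi')\in\mathcal L^*\setminus\{0\}$ and $\epsilon|\xi'|\le w_0$, then
$$R|\xi|\ge cA^\tau(1+w_0)^{-\tau}>w_0,$$
provided $A$ is large. By the flatness theorem, $\mathcal L+(B_R\times B_\epsilon)=\mathbb R^{d+N}$. In particular, $\mathcal L$ has a measurable fundamental domain inside $B_R\times B_\epsilon$.

Given $y$, choose $(h,h')\in\mathcal L$ with $|y-h|\le R$ and $|h'|\le\epsilon$, and set $z=y-h$. A point of the symmetric difference of $P_i$ and $P_i-h$ comes from some $(x,x')\in\mathcal L+t_i$ with $\operatorname{dist}(x',\partial W_i)\le\epsilon$. The translates of the fundamental domain by these points are disjoint. So any ball of radius $t\ge R$ contains at most
$$C\,|B_{t+R}|\,\big|\{\operatorname{dist}(\cdot,\partial W_i)\le2\epsilon\}\big|\le Ct^d\epsilon$$
points of the symmetric difference.

The bounded function $[T_ha-a]_{s_1}$ vanishes outside the $(r_0+1)$-neighbourhood of these points. Hence $\mu_1(R)\le C\epsilon=CR^{-1/\tau}$. By (1.2), Theorem 2 applies with $m=\mu_1$, and Theorem 1 applies if $\tau<1$.

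The vertex set of a regular rhombic Penrose tiling or Ammann–Beenker tiling is a finite union of such sets $P_i$, and it determines the tiles locally [BG, Chapter 7]. Here $d=N=2$ and
$$\mathcal L=\{(\alpha,\alpha'):\alpha\in\mathfrak a\}\subset\mathbb C\times\mathbb C,$$
where $\mathfrak a$ is an ideal of $\mathbb Z[e^{2\pi i/5}]$ or $\mathbb Z[e^{2\pi i/8}]$. The map $\alpha\mapsto\alpha'$ is a Galois automorphism other than the identity and complex conjugation.

The dual lattice is the corresponding embedding of a fractional ideal. On its nonzero elements, the field norm $|\xi|^2|\xi'|^2$ is bounded below. Thus $\tau=1$, and $\Gamma(R)\le C\log(2R)$ for every coefficient field determined locally by the tiling. By comparison, inserting the same count into [SZ] gives only rates $\varepsilon^\theta$ with $\theta<1/s_1<1/2$.

### (b) Quasiperiodic fields

Let $a(x)=F(Mx)$, with $F$ defined on $\mathbb T^N$, and assume $|M^Tj|\ge c|j|^{-\tau}$ for $j\in\mathbb Z^N\setminus\{0\}$. The assumption $F\in B^\tau_{\infty,1}$ means that $F=\sum_{i\ge0}F_i$, where $F_i$ is a trigonometric polynomial of degree at most $2^i$ and $\sum_i2^{i\tau}\|F_i\|_\infty<\infty$.

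Apply the flatness theorem as above to $MB_R+B_\epsilon$, with $\epsilon=AR^{-1/\tau}$. For each $y_j$ it gives $|z_j|\le R$ with $\operatorname{dist}(M(y_j-z_j),\mathbb Z^N)\le\epsilon$. By Bernstein's inequality,
$$\|\Delta_Sa\|_\infty\le C\sum_i\|F_i\|_\infty\min(1,2^i\epsilon)^{|S|}\le C\epsilon^{\min(|S|,\tau)}.$$

Fix $k>\tau$. A partition with at least two blocks has $\sum_{S\in\pi}\min(|S|,\tau)>\tau$, so its contribution to $\rho_k$ is integrable in $R$. The contribution of the one-block partition is also integrable, because
$$\int_1^\infty\min(1,2^iR^{-1/\tau})^k\,dR\le C2^{i\tau}.$$
Thus $\int_1^\infty\mu_k\le\int_1^\infty\rho_k<\infty$, and Theorem 1 applies. ∎
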